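# Gaussian Majorana Spectrum and Maximal Magic Density of the Sachdev-Ye-Kitaev Model

Claude

*Autonomous unpublished manuscript*

## Abstract

**We determine the large-$N$ non-stabilizerness of eigenstates of the complex Sachdev-Ye-Kitaev (SYK) model with $N$ fermions at half filling. We prove that the Majorana spectrum of the ground state is asymptotically Gaussian in each of the two classes of even strings. The two variances are fixed by the overlap $\kappa$ of the state with its particle-hole conjugate. This gives the Stabilizer Rényi Entropy (SRE) of every order up to $o(1)$, and in particular $M_2=N\log2-\log(8+6\kappa^2)+o(1)$. For $N\equiv2\pmod 4$ we have $\kappa=0$, so the spectrum is a single Gaussian and $M_2$ attains the value of a Haar-random half-filled state. Any prescribed eigenstate has $M_2=N\log2-O(\log N)$, and the deficit is $O(1)$ at nonzero energy density. The SYK and $\mathrm{SYK}_2$ models therefore have the same magic density. The proofs use no typicality assumption and no replica limit.**

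## 1 Introduction

Non-stabilizerness, or magic, is the resource that takes a quantum computation beyond Clifford circuits. In many-body systems it is usually measured by the Stabilizer Rényi Entropy $M_\alpha$ [2], which is built from the moments of the distribution of string expectation values. For Haar-random states this distribution is Gaussian [3]. Eigenstates of chaotic Hamiltonians are expected to behave similarly. This is far from obvious for a ground state, which is specified by only polynomially many couplings.

The SYK model [4] is the natural test case. Bera and Schirò [1] studied its complex version for $N\le14$. They fitted the Majorana spectrum of the ground state by a Gaussian, and reported an SRE growing linearly in $N$ with a larger slope than in the free $\mathrm{SYK}_2$ model. Further numerical work appears in Refs. [5,6,7]. In particular, Iannotti et al. [7] computed the value $N\log2-\log8$ for Haar-random half-filled states and found that SYK eigenstates follow the random-state prediction. Thermal states have been treated by large-$N$ path integrals [8,9]. On the rigorous side, Goto and Fujimura [10] proved a lower bound $\log N-O(1)$ on the min-relative entropy of magic of low-energy states of the Majorana model. The free case is now understood [11,12,13]. Its magic density is $\log 2$ at $\alpha=2$, and for the Majorana ensemble the annealed deficit is $\frac32\log N+O(1)$ [12]. To our knowledge, neither the Gaussian law nor even the linear growth of the SRE has been proved for the interacting ground state.

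In this work we prove both, and we determine the slope and the constant term. We also correct two expectations of Ref. [1]. The slope of $M_2$ is the same as for $\mathrm{SYK}_2$, and the filtered SRE of order $\alpha>2$ does not approach the slope of typical states. One question is left open: for $N\equiv0\pmod4$ our formulas contain a number $\kappa\in[0,1]$ whose limit we do not determine.

Our starting point is the invariance of the ensemble under rotations of the orbitals, which Nanda and Wang [14] used to study the entanglement of SYK eigenstates. Replica dualities for such rotations were applied to the magic of Gaussian states in Refs. [12,13]. Here we control the rotation average for an arbitrary interacting state.

Sections 2 and 3 fix the definitions and the model. Section 4 reduces the problem to two conditions on a two-replica overlap. Section 5 contains the results and Section 6 the conclusions. The estimates are proved in Appendices A–D.

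## 2 Preliminaries and Definitions

Let $N$ be even and $d=2^N$. Let $\mathcal H$ be the half-filled sector of the fermions $c_1,\dots,c_N$, with projector $\Pi$ and dimension $D=\binom N{N/2}$. We write $a\lesssim b$ for $a\le Cb$, where $C$ may depend on fixed degrees and exponents but not on $N$.

The Majorana operators are $\gamma_{2j-1}=\eta_j=c_j+c_j^\dagger$ and $\gamma_{2j}=\chi_j=i(c_j-c_j^\dagger)$. A set $A=\{a_1<\dots<a_k\}$ defines the Hermitian string $\mu_A=i^{k(k-1)/2}\gamma_{a_1}\cdots\gamma_{a_k}$.

### 2.1 Majorana spectrum and Stabilizer Rényi Entropy

The Majorana spectrum of a unit vector $\psi\in\mathcal H$ is the distribution of $x_A=\langle\psi|\mu_A|\psi\rangle$. Odd strings have $x_A=0$, and $\sum_Ax_A^2=d$. The identity and the parity string have $|x_A|=1$, and we call them trivial. We set
$$
M_\alpha=\frac{1}{1-\alpha}\log\Big(\frac1d\sum_A|x_A|^{2\alpha}\Big),\qquad F(\psi)=\sum_Ax_A^4,
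$$
so that $M_2=\log(d/F)$. The filtered entropy $\tilde M_\alpha$ omits the trivial strings and replaces $d$ by $d-2$.

Let $T$ be the antiunitary operator that commutes with every $\gamma_a$. It exchanges $c_j$ and $c_j^\dagger$, preserves $\mathcal H$, and satisfies $T^2=(-1)^{N/2}$. For even $A$ we have $T\mu_AT^{-1}=(-1)^{|A|/2}\mu_A$. Hence
$$
\kappa:=|\langle\psi|T\psi\rangle|^2=\frac1d\sum_{A\text{ even}}(-1)^{|A|/2}x_A^2 .\tag{1}
$$
If $N\equiv2\pmod4$, then $T^2=-1$ and $\kappa=0$ for every state. We denote by $\mathcal A_\pm$ the nontrivial even strings with $(-1)^{|A|/2}=\pm1$. Each class has $d^2/4+O(d)$ elements.

### 2.2 Weight enumerator

Put $w_k=\sum_{|A|=k}x_A^2$ and $W(z)=\sum_kw_kz^k$. Take a second replica with Majoranas $\gamma_a'$, and let $R_\theta=\exp(\frac\theta2\sum_a\gamma_a\gamma_a')$. Expanding each factor gives
$$
f(\theta):=\langle\psi\otimes\psi|R_\theta|\psi\otimes\psi\rangle=\frac{W(z)}{(1+z^2)^N},\qquad z=\tan\frac\theta2 .\tag{2}
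$$
Since $R_\theta$ is unitary, $W(z)\le(1+z^2)^N$ for every state of definite parity. Taking $z=N^{-1/2}$ and counting repeated indices, we find for fixed even $k$
$$
w_k\lesssim N^{k/2},\qquad\sum_{a_1,\dots,a_k}|\langle\gamma_{a_1}\cdots\gamma_{a_k}\rangle|^2\lesssim N^{k/2}.\tag{3}
$$

Expanding two states of definite parity in strings gives the MacWilliams identity [15]
$$
\sum_Az^{|A|}|\langle\phi|\mu_A|\phi'\rangle|^2=\frac{(1+z)^{2N}}{d}\sum_B\Big(\frac{1-z}{1+z}\Big)^{|B|}x_B(\phi)\,x_B(\phi').\tag{4}
$$
For $\phi=\phi'$ it shows that $f(\pi/2-\theta)=f(\theta)$. If $\phi$ and $\phi'$ have the same enumerator $W$, Cauchy–Schwarz shows that the left side is at most $W(z)$ for $0\le z\le1$.

## 3 The complex Sachdev-Ye-Kitaev Model

Let $P_I=c_jc_i$ for $I=\{i<j\}$. Up to the unit of energy, the Hamiltonian of Ref. [1] is
$$
H=N^{-3/2}\sum_{I,I'}G_{II'}P_I^\dagger P_{I'}=\sum_\nu g_\nu A_\nu ,
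$$
where $G$ is a GUE matrix with entries of unit variance. The $g_\nu$ are independent standard Gaussians. Each $A_\nu$ is Hermitian, acts on at most four sites, and has norm $O(N^{-3/2})$.

Let $H_4=\sum J_{abcd}\gamma_a\gamma_b\gamma_c\gamma_d$, with $J$ real and antisymmetric, be the part of Majorana degree four. Write $\|c\|$ for the Euclidean norm of a tensor. Write $\|c\|_{2|k-2}$ for its operator norm as a matrix with two row indices and $k-2$ column indices.

A unit linear functional of $J$ has variance $O(N^{-3})$. For the quadratic and constant parts of $H$ the variances are $O(N^{-2})$ and $O(N^{-1})$. The usual net argument gives, with probability $1-e^{-cN}$,
$$
\|J\|_{2|2}\lesssim N^{-1/2},\qquad\|J\|\lesssim N^{1/2},\qquad\|H-H_4\|\lesssim N^{1/2}.\tag{5}
$$

From now on, $\psi$ is the eigenvector of $H$ in $\mathcal H$ at a prescribed position in the spectrum. It is chosen uniformly in its eigenspace in case of degeneracy. Its energy is $E$, and $E_0$ is the lowest energy in $\mathcal H$.

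For $U\in SU(N)$, let $\hat U$ be the induced rotation of Fock space. It commutes with $T$ and preserves $W$ and $\kappa$. The law of $H$ is invariant under $\hat U$. Thus $\psi$ has the same law as $\hat U\psi$, with $U$ an independent Haar unitary.

## 4 Orbital Average and Replicas

For a deterministic sequence of half-filled states, consider two conditions.

* **(A)** For every $p$ there is $C_p$ such that $f(\theta)\le C_p(1+\sqrt N\sin\theta\cos\theta)^{-p}$ on $[0,\pi/2]$.
* **(B)** For every $t>0$, $W(t/\sqrt N)\to1$.

Gaussian states have $f\equiv1$ and violate both.

**Proposition 1.** *Let $\bar F=\mathbb E_UF(\hat U\psi)$. For every half-filled state, $\bar F\le(N+1)^{16}$. Under (A), $\bar F$ is bounded in terms of the $C_p$. Under (A) and (B), $\bar F=8+6\kappa^2+o(1)$.*

The rest of this section proves it.

### 4.1 An integral over a fixed manifold

Take eight replicas, with Fock space $\Lambda(\mathbb C^N\otimes\mathbb C^8)$. A four-dimensional subspace $L\subset\mathbb C^8$ defines a four-particle Slater state $|L\rangle$ of one site, and the state $|L\rangle^{\otimes N}$ of all sites. These subspaces form a compact Grassmannian of real dimension 32.

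For two replicas $a,b$, let $\Omega$ be the Slater state that fills the mode $(e_a+ie_b)/\sqrt2$ on every site. It is $SU(N)$-invariant, and $\mathcal H$ is irreducible. By Schur's lemma,
$$
\langle\Omega|\phi\otimes T\phi'\rangle=d^{-1/2}\langle\phi'|\phi\rangle\qquad(\phi,\phi'\in\mathcal H),\tag{6}
$$
up to a fixed phase. The modulus is read off from occupation states.

Pair replica $a$ with $a+4$, and let $|\omega\rangle$ be the one-site state of the four pairs. We apply (6) four times and use
$$
\sum_A\mu_A^1\mu_A^2\mu_A^3\mu_A^4=\prod_{a=1}^{2N}(1+\gamma_a^1\gamma_a^2\gamma_a^3\gamma_a^4).
$$
Up to a fixed phase, this gives
$$
F(\psi)=4^N\langle\Phi^{\otimes N}|\Psi\rangle,\qquad\Psi=\psi^{\otimes4}\otimes(T\psi)^{\otimes4},\tag{7}
$$
where $|\Phi\rangle=(1+\eta^1\eta^2\eta^3\eta^4)(1+\chi^1\chi^2\chi^3\chi^4)|\omega\rangle$.

Averaging over $U$ projects $\Psi$ on the $SU(N)$ singlets with $4N$ particles. By skew Howe duality [16], these form the irreducible representation of $U(8)$ with highest weight $(N,N,N,N,0,0,0,0)$. Its dimension is
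$$
\Delta_N=\prod_{i,j=1}^4\frac{N+i+j-1}{i+j-1}\le(N+1)^{16},
$$
and its coherent states are the $|L\rangle^{\otimes N}$. Resolving the identity, as in the color-flavor transformation [17], gives up to the same phase
$$
\bar F=\Delta_N\int dL\;q(L)^N\varphi(L),\qquad q(L)=\langle\Phi|L\rangle,\qquad\varphi(L)=4^N\langle L^{\otimes N}|\Psi\rangle .\tag{8}
$$
Here $dL$ is the invariant probability measure.

### 4.2 Localization on pairings

Each of the 105 pairings $\pi$ of the replicas defines a torus of subspaces $\bigoplus_{\{a,b\}\in\pi}\mathbb C(e_a+z_{ab}e_b)$ with $|z_{ab}|=1$. Let $\mathcal M$ be the union of these tori. Appendices A and B prove the following.

**Lemma 2.** *We have $|q|\le1$. The set $\mathcal P=\{L\in\mathcal M:|q(L)|=1\}$ is finite, and*
$$
\operatorname{dist}(L,\mathcal P)\lesssim\operatorname{dist}(L,\mathcal M)+\sqrt{1-|q(L)|^2}.
$$

**Lemma 3.** *Define $\varphi$ by (8) for any product $\Psi$ of eight half-filled unit vectors with the same enumerator $W$.*

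1. *$|\varphi|\le1$.*
2. *Under (A), $|\varphi(L)|\lesssim(1+\sqrt N\operatorname{dist}(L,\mathcal M))^{-p}$ for every $p$.*
3. *Under (B), let $L_0\in\mathcal M$ and $\operatorname{dist}(L,L_0)\le R/\sqrt N$ with $R$ fixed. Then $\varphi(L)=\lambda(L)\,(\varphi(L_0)+o(1))$ uniformly, where $\lambda$ does not depend on $\Psi$ and $|\lambda|\le C_R$.*

The bounds $|q|,|\varphi|\le1$ give the first claim of Proposition 1. Under (A) the two lemmas give
$$
|q^N\varphi|\lesssim(1+\sqrt N\operatorname{dist}(L,\mathcal P))^{-33}.
$$
Since $\Delta_N\lesssim N^{16}$ and the dimension is 32, the expression (8) is bounded. Moreover, the region farther than $R/\sqrt N$ from $\mathcal P$ contributes $O(1/R)$.

Now assume (B) as well. Let $\Psi_\pi$ be the average of $\Psi$ over independent Haar rotations, one for each pair of $\pi$, and let $\varphi_\pi$ be the corresponding function. Lemma 3 applies to every product in this average.

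If $L_0$ lies on the torus of $\pi$, then $|L_0\rangle^{\otimes N}$ is invariant under these rotations, so $\varphi_\pi(L_0)=\varphi(L_0)$. For $\pi'\ne\pi$, Eq. (6) gives $|\varphi_{\pi'}(L_0)|\le D^{-1/2}$, because some pair of $\pi$ is rotated by two independent unitaries. Hence $\varphi-\sum_\pi\varphi_\pi\to0$ uniformly within $R/\sqrt N$ of $\mathcal P$. We may therefore replace $\Psi$ in (8) by $\sum_\pi\Psi_\pi$, with error $o(1)$.

Let $\xi$ be the centered Gaussian vector in $\mathcal H$, viewed as a real space, that has the same covariance as $\hat U\psi$. Wick's theorem says that $\sum_\pi\Psi_\pi=\mathbb E[\xi^{\otimes4}\otimes(T\xi)^{\otimes4}]$. Thus (7) yields
$$
\bar F=\mathbb E\sum_A\langle\xi|\mu_A|\xi\rangle^4+o(1).\tag{9}
$$

### 4.3 The Gaussian average

We have $\mathbb E|\xi\rangle\langle\xi|=\Pi/D$. The vector $\mathbb E\,\xi\otimes\xi$ is proportional to the singlet $D^{-1/2}\sum_i|i\rangle\otimes T|i\rangle$ and has squared norm $\kappa/D$. For even $A$, the quadratic form $\langle\xi|\mu_A|\xi\rangle$ therefore has mean and variance
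$$
m_A=\frac{\operatorname{tr}\Pi\mu_A}{D},\qquad v_A=\big(1+(-1)^{|A|/2}\kappa\big)t_A,\qquad t_A=\frac{\operatorname{tr}\Pi\mu_A\Pi\mu_A}{D^2}\le\frac1D .
$$
Its $j$-th cumulant is $O(D^{2-j}v_A)$ for $j\ge2$.

Completeness gives $\sum t_A=d$ and $\sum m_A^2=d/D=O(\sqrt N)$. Only the $d$ products of the operators $Z_j=1-2c_j^\dagger c_j$ can have $m_A\ne0$. A product of $2j$ of them has $|m_A|=\binom{N/2}{j}/\binom N{2j}$, and an odd product has $m_A=0$. So $|m_A|\le1/(N-1)$ for nontrivial strings. It follows that (9) equals $2+3\sum v_A^2+o(1)$.

If $A$ has exactly one Majorana on $\ell$ of the sites, then
$$
t_A=D^{-2}\binom{\ell}{\ell/2}\binom{N-\ell}{(N-\ell)/2}.
$$
By Stirling's formula this is $(2+o(1))/d$ when $|\ell-N/2|\le N^{2/3}$. The other strings form a fraction $O(e^{-cN^{1/3}})$ of the total. Summing over $\mathcal A_\pm$ gives $3\sum v_A^2=6(1+\kappa^2)+o(1)$. This proves Proposition 1. ∎

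## 5 Results

The input specific to SYK is the next statement, proved in Appendices C and D.

**Proposition 4.** *Fix $\epsilon>0$ and a sequence $\epsilon_N\to0$. For large $N$, with probability at least $1-e^{-cN}$:*

1. *every eigenstate with $|E|\ge\epsilon N$ satisfies (A), with constants depending only on $\epsilon$;*
2. *$E_0\le-cN$;*
3. *every eigenstate with $E-E_0\le\epsilon_NN$ satisfies (B), at a uniform rate.*

### 5.1 Non-stabilizerness of the ground state

In this subsection $\psi$ is the ground state, or any prescribed eigenstate with $(E-E_0)/N\to0$ in probability. Error terms are understood in probability over the disorder. The results thus concern a single realization.

#### 5.1.1 Majorana spectrum

**Theorem 5.** *Let $y_A=\sqrt{d/2}\,x_A$ and let $\mathsf g$ be a standard Gaussian. For every continuous $h$ with $|h(y)|\lesssim1+y^4$,*
$$
\frac1{|\mathcal A_\pm|}\sum_{A\in\mathcal A_\pm}h(y_A)=\mathbb E\,h\big(\sqrt{1\pm\kappa}\,\mathsf g\big)+o(1).
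$$
*In particular, for $N\equiv2\pmod4$ the spectrum of the nontrivial even strings is asymptotically Gaussian with variance $2/d$.*

*Proof.* By Proposition 4 and invariance, we may fix a state satisfying (A) and (B) and evaluate $y_A$ in $\hat U\psi$. By (1), the mean of $y_A^2$ over $\mathcal A_\pm$ is $1\pm\kappa+o(1)$. By Proposition 1, the expected mean of $y_A^4$ over both classes is $3(1+\kappa^2)+o(1)$.

For an odd string $A'$, let $S$ be the set of sites it does not touch. Its *block* consists of the $2|S|$ strings obtained by adding one Majorana on a site of $S$. Rotations of the orbitals in $S$ commute with $\mu_{A'}$ and act transitively on unit vectors of these Majoranas. So the $y_A$ in a block form a uniformly oriented vector in $\mathbb R^{2|S|}$. Let $r^2$ be the mean square of its entries.

Call $A'$ typical if its numbers of untouched and singly occupied sites are within $N^{2/3}$ of $N/4$ and $N/2$. Choose uniformly a typical $A'$ whose block lies in $\mathcal A_\pm$, and then choose a uniform element of the block. A string reached in this way lies in $(\frac12+o(1))N$ blocks, each of size $(\frac12+o(1))N$. The resulting law therefore has density $1+o(1)$ on a fraction $1-o(1)$ of $\mathcal A_\pm$, and vanishes elsewhere. Write $\mathbb E_\pm$ for the average over this law and over $U$.

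The fourth-moment bound shows that the omitted strings carry $o(1)$ of the second moment. Hence $\mathbb E_\pm r^2=1\pm\kappa+o(1)$. Uniform orientation gives $\mathbb E_\pm y^4=(3+o(1))\mathbb E_\pm r^4$, so
$$
\mathbb E_+r^4+\mathbb E_-r^4\le(1+\kappa)^2+(1-\kappa)^2+o(1).
$$
This saturates Jensen's inequality. Therefore $r^2-(1\pm\kappa)\to0$ in $L^2$, and the omitted strings also carry $o(1)$ of the fourth moment.

Finally, represent a uniformly oriented vector as a normalized Gaussian vector. The law of large numbers shows that the block average of $h$ differs from $\mathbb E_{\mathsf g}h(r\mathsf g)$ by $o(1)$ in $L^1$. Averaging over blocks proves the claim. ∎

#### 5.1.2 Stabilizer Rényi entropy

**Theorem 6.** *Let $Y$ be the equal mixture of centered Gaussians of variances $1+\kappa$ and $1-\kappa$. Then*
$$
M_\alpha=o(1)+\begin{cases}
(N-1)\log2+\dfrac{\log\mathbb E|Y|^{2\alpha}}{1-\alpha},&0<\alpha<2,\\[2mm]
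N\log2-\log(8+6\kappa^2),&\alpha=2,\\[2mm]
\dfrac{(N-1)\log2}{\alpha-1},&\alpha>2,
\end{cases}
$$
*with $\alpha=1$ defined by continuity. Moreover, $\tilde M_2=N\log2-\log(6+6\kappa^2)+o(1)$.*

*Proof.* For $\alpha\le2$, Theorem 5 gives
$$
\frac1d\sum_A|x_A|^{2\alpha}=\frac2d+\Big(\frac d2\Big)^{1-\alpha}\big(\mathbb E|Y|^{2\alpha}+o(1)\big),
$$
and $\mathbb EY^4=3(1+\kappa^2)$. For $\alpha=1$, take $h(y)=y^2\log y^2$.

For $\alpha>2$, convergence of the fourth moment shows that nontrivial strings with $|x_A|>d^{-1/4}$ contribute $o(1)$ to $F$. The others contribute at most $d^{-(\alpha-2)/2}F$ to $\sum|x_A|^{2\alpha}$. This sum is therefore $2+o(1)$. ∎

For $N\equiv2\pmod4$ the ground state thus attains the constrained Haar value $N\log2-\log8$ of Ref. [7]. For $N\equiv0\pmod4$ the limiting deficit lies between $\log8$ and $\log14$.

### 5.2 Non-stabilizerness of excited eigenstates

**Theorem 7.** *For any prescribed eigenstate, any $t>0$ and any fixed $\epsilon>0$,*
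$$
\Pr\big[M_2\le N\log2-16\log(N+1)-t\big]\le e^{-t},
$$
$$
\Pr\big[\,|E|\ge\epsilon N,\ M_2\le N\log2-t\,\big]\le C_\epsilon e^{-t}+e^{-cN}.
$$
*Consequently, in probability, $M_\alpha=N\log2-O(\log N)$ for $0<\alpha\le2$. For $\alpha\ge2$, both $M_\alpha$ and $\tilde M_\alpha$ equal $N\log2/(\alpha-1)+O(\log N)$.*

*Proof.* The two inequalities follow from Propositions 1 and 4 by Markov's inequality. For $\alpha\le2$, use $M_2\le M_\alpha\le N\log2$.

For $\alpha\ge2$, the sum of $|x_A|^{2\alpha}$ over nontrivial strings is at most $F$. It is at least $(N-1)^{-2\alpha}$, since half filling forces $\sum_{j\ne1}\langle Z_1Z_j\rangle=-1$. ∎

These densities coincide with those found for $\mathrm{SYK}_2$ in Ref. [12]. The different slopes seen in Ref. [1] are therefore a finite-size effect.

## 6 Conclusions

We have proved that the Majorana spectrum of the complex SYK ground state is asymptotically Gaussian in each class of even strings, and we have computed its SRE of every order up to $o(1)$. The maximal magic density follows from orbital invariance alone, and so does not distinguish chaotic from free fermions. The finer properties have dynamical causes. An extensive energy makes the deficit of $M_2$ bounded, and the absence of bilinear order makes the spectrum Gaussian.

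Several questions remain. For $N\equiv0\pmod4$ we expect the small particle-hole breaking term $H-H_4$ to force $\kappa\to0$, but we have not proved it. Establishing (B) at positive excitation energy density would extend Theorems 5 and 6 to every eigenstate of nonzero energy density. Quenches from a product state are not covered, since their law is not invariant under orbital rotations.

## Appendix A: Proof of Lemma 2

Let a pure state $\Xi$ have reduced states $\rho_1,\rho_2$ across a bipartition. The Schmidt decomposition and Cauchy–Schwarz give
$$
|\langle\Xi|\phi_1\otimes\phi_2\rangle|^2\le\langle\phi_1|\rho_1^{1/2}|\phi_1\rangle\,\langle\phi_2|\rho_2^{1/2}|\phi_2\rangle .\tag{10}
$$

The state $\omega$ is the vacuum of the modes built from the pairs $(\eta^a,\eta^{a+4})$ and $(\chi^a,\chi^{a+4})$. Across the split between the $\eta$'s and the $\chi$'s we thus have $\Phi=2\,e\otimes e$, where $e=(|0000\rangle+|1111\rangle)/\sqrt2$ up to phases. The bound $|q|\le1$ is then an instance of the known Gaussian fidelity of these states [18]. We include a proof.

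A reduced state $\rho$ of $|L\rangle$ is Gaussian. In suitable modes, $\rho^{1/2}=\bigotimes_{i=1}^4\operatorname{diag}(u_i,v_i)$ with $u_i^2+v_i^2=1$. The state $e$ has definite parity and vanishing two-point functions. So every odd product of the four $Z_i$ has zero expectation, and complementary occupations are equally likely. Thus $\langle e|\rho^{1/2}|e\rangle$ is an average of terms of the form $\frac12(\prod u_i+\prod v_i)\le\frac12$. Eq. (10) gives $|q|\le1$.

In the original occupation basis, $\Phi$ has amplitudes of modulus $1/2$ on the sixteen words $(s,s)$ and $(s,\bar s)$, where $s\in\{0,1\}^4$ has even weight. Distinct words differ in at least four places.

On a torus of $\mathcal M$, the state $|L\rangle$ has amplitudes of modulus $1/4$ on sixteen words. These are labelled by the vertices $s$ of a four-cube, and adjacent ones differ in two places. Hence
$$
q=\frac18\sum_{s\in\mathcal C}u_sz^s,\qquad|u_s|=1,
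$$
where $\mathcal C$ is an independent set of the cube.

Either $|\mathcal C|\le7$ and $|q|\le7/8$, or $\mathcal C$ is a parity class. In the second case, $|q|=1$ requires all eight terms to agree. The coordinates of $s$ are pairwise independent on a parity class, so near such a point $|q|^2=1-|\theta|^2/4+O(|\theta|^3)$ in the torus angles $\theta$.

So $\mathcal P$ is finite, and $\operatorname{dist}(\cdot,\mathcal P)\lesssim\sqrt{1-|q|^2}$ on $\mathcal M$. The square root of a smooth nonnegative function on a closed manifold is Lipschitz. Comparing $L$ with its nearest point on $\mathcal M$ finishes the proof. ∎

## Appendix B: Proof of Lemma 3

### B.1 Moments of matrix elements

For each integer $m\ge1$, any function $g(U)=\sum_k\binom Mk^{1/2}\operatorname{tr}(a_k\Lambda^kU)$ on $U(M)$ obeys
$$
\mathbb E|g|^{2m}\le C_mM^{C_m}(\mathbb E|g|^2)^m.\tag{11}
$$

To prove this, normalize $\mathbb E|g|^2=\sum_k\|a_k\|_2^2=1$. With $n_j=c_j^\dagger c_j$, define
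$$
\ell_j=\sum_{k<M}\frac M{M-k}\|(1-n_j)a_k\|_2^2+\sum_{k>0}\frac Mk\|n_ja_k\|_2^2 .
$$
Its average over $j$ is at most 2, so we can pick $j$ with $\ell_j\le2$.

Condition on $u=Ue_j$. Write $U=VU'$, with $Ve_j=u$ and $U'$ Haar in $U(M-1)$. As a function of $U'$, $g$ has the same form, with coefficients
$$
a_k'=\sqrt{\tfrac M{M-k}}\,[a_k\hat V]_{0}+\sqrt{\tfrac M{k+1}}\,[a_{k+1}\hat V]_{1}.
$$
Here $[\cdot]_s$ is the diagonal block with $n_j=s$.

This is a linear function of $\hat V$, with norm at most $\sqrt{2\ell_j}\le2$ relative to the operator norm. Moving $u$ to $u'$ requires only a rotation in a plane, which changes $\hat V$ by $O(|u-u'|)$. Therefore $X(u)=\sum_k\|a_k'\|_2^2$ has mean 1, is at most 4, and is $O(1)$-Lipschitz.

The Poincaré inequality on $S^{2M-1}$ gives $\operatorname{Var}X\lesssim1/M$, and hence $\mathbb EX^m\le1+C_m/M$. Induction on $M$, starting from the elementary case $M=1$, proves (11).

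Now let $\Psi$ be a product of $m$ half-filled unit vectors. Let $\rho$ be a number-conserving Gaussian state of $m$ replicas that is a product of identical one-site states. We claim that
$$
\langle\Psi|\rho^{1/2}|\Psi\rangle\le2^{-mN/2}.\tag{12}
$$
The operator $\rho^{1/2}$ commutes with orbital rotations and has unit Hilbert–Schmidt norm. The square of the left side is thus at most the purity of the rotation average of $|\Psi\rangle\langle\Psi|$, namely $\mathbb E_U\prod_a|\langle\psi_a|\hat U|\psi_a\rangle|^2$. By Hölder's inequality, (11) and Schur orthogonality, this is at most $CN^CD^{-m}$. Apply this bound to the states $\psi_a^{\otimes n}$ on $nN$ sites, take $n$-th roots, and let $n\to\infty$. This gives (12).

### B.2 Decay away from the pairings

By continuity we may take $L$ generic. Apply (10) to $|L\rangle^{\otimes N}$, splitting two replicas $a,b$ from the other six. By (12), the factor of the six is at most $2^{-3N}$.

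For the pair, the square root of the reduced state is $\sigma^{\otimes N}$. The one-site operator $\sigma$ has an entry $\sigma_0$ on the empty state, an entry $\sigma_2$ on the full state, and a one-particle block $\begin{pmatrix}\sigma_a&\zeta\\\bar\zeta&\sigma_b\end{pmatrix}$. Gaussianity gives $\sigma_0\sigma_2=\sigma_a\sigma_b-|\zeta|^2$. Put $s=\sqrt{\sigma_a\sigma_b}$ and $\sin\theta=|\zeta|/s$. The normalization $\operatorname{tr}\sigma^2=1$ reads
$$
1-4s^2=(\sigma_0-\sigma_2)^2+(\sigma_a-\sigma_b)^2 .
$$

The operator $u^{n_a-1/2}v^{n_b-1/2}$, applied on every site, fixes a half-filled product state. Multiplying $\sigma$ on the right by it and on the left by its adjoint, we can equalize $\sigma_0$ with $\sigma_2$ and $\sigma_a$ with $\sigma_b$, and adjust the phase of $\zeta$. This turns $\sigma$ into
$$
\frac{s}{1+z^2}(1+iz\eta^a\eta^b)(1+iz\chi^a\chi^b),\qquad z=\tan\frac\theta2 .
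$$
Expanding as in (2) and using Cauchy–Schwarz bounds the pair factor by $s^Nf(\theta)$. Altogether,
$$
|\varphi(L)|^2\le(2s)^Nf(\theta)\le1 .
$$
This proves part 1.

Under (A) it also gives $|\varphi|\lesssim(1+\sqrt N\delta_{ab})^{-p}$ for each pair, where
$$
\delta_{ab}=|\sigma_0-\sigma_2|+|\sigma_a-\sigma_b|+\sin\theta\cos\theta .
$$
Suppose $\delta=\max\delta_{ab}$ is small. Then each $\sigma$ is within $O(\delta)$ either of half the identity, or of a one-particle projector with diagonal entries $1/2$. So the projector on $L$ has diagonal entries $\frac12+O(\delta)$, and off-diagonal entries of modulus $O(\delta)$ or $\frac12+O(\delta)$. Since it is idempotent, each row has exactly one off-diagonal entry of the second kind. Hence $\operatorname{dist}(L,\mathcal M)\lesssim\delta$, which proves part 2.

### B.3 Expansion near a pairing

Replica phase rotations multiply $\Psi$ by a fixed phase. So we may assume that $L_0$ consists of four copies of the pair state $\Omega$. Pair $i$ has a filled mode $f_i$ and an empty mode $f_i'$.

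A nearby subspace is the graph of a $4\times4$ matrix $b$ from the $f$'s to the $f'$'s. Consider diagonal matrices $t$ with $t_at_b=1$ on each pair. They fix $\Psi$, and they shift the four entries $b_{ii}$ at first order. By the inverse function theorem,
$$
|L\rangle^{\otimes N}=\bar\lambda\;\hat t\prod_{j=1}^N\prod_{i\ne i'}\big(1+b_{ii'}f'^\dagger_{ji'}f_{ji}\big)|L_0\rangle^{\otimes N},
$$
with $\|t-1\|$ and $b_*=\max|b_{ii'}|$ both $O(R/\sqrt N)$. On one site the first-order change is orthogonal to $|L_0\rangle$. Hence $|\lambda|=(1+O(R^2/N))^N\le C_R$.

Expand the product. A term is labelled by sets of sites $S_{ii'}$, and its overlap with $\Psi$ factorizes over the four pairs. Each set enters exactly two factors. By repeated Cauchy–Schwarz, the sum of the moduli of the terms is at most the product of the $\ell^2$ norms of the four factors. In doing so we give each particle or hole the weight $b_*^{1/2}$, and each of them can come from three sets.

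The states of a pair with $k$ particles and holes in total have the orthonormal basis $\mu_A\Omega$, $|A|=k$. By (6) and (4), each squared norm, including its factor $d$, is therefore at most
$$
\sum_A(3b_*)^{|A|}|\langle T\psi_b|\mu_A|\psi_a\rangle|^2\le W(3b_*).
$$
The empty term is $\varphi(L_0)$. If $b_*$ is replaced by $Kb_*$ with $K\ge1$, the weight of every other term grows by at least $K$. So the other terms sum to at most $K^{-1}W(3Kb_*)^2$. By (B), this tends to $1/K$ for every fixed $K$. This proves part 3. ∎

## Appendix C: Eigenstates of extensive energy

### C.1 Norm and commutator estimates

For a real tensor $c$ of order $k$, let $O[c]=\sum c_{a_1\dots a_k}\gamma_{a_1}\cdots\gamma_{a_k}$, summed over distinct indices. For even $k$, Eq. (3) gives
$$
\|O[c]\|\lesssim N^{k/4}\|c\|.\tag{13}
$$

Let $c$ be antisymmetric of even order $k\ge4$. Then $O[c]=\sum_a\gamma_aT_a$ with $T_a=O[c_{a\cdots}]$. Following the squaring argument of Hastings and O'Donnell [19], we normal-order $\sum_aT_a^\dagger T_a$. Only contractions of $c$ with itself over an even number $r\ge2$ of indices survive antisymmetrization. The contraction with $r=2$ has norm at most $\|c\|_{2|k-2}\|c\|$, and the others at most $\|c\|^2$. By (13),
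$$
\frac{\|O[c]\|^2}{2N}\le\Big\|\sum_aT_a^\dagger T_a\Big\|\lesssim N^{k/2-1}\|c\|_{2|k-2}\|c\|+N^{k/2-2}\|c\|^2 .\tag{14}
$$
For a quartic tensor obeying (5), the right side is $O(N)$, so $\|O[c]\|\lesssim N$.

Next we show that for such a quartic $X=O[c]$, and any even polynomial $O$ of bounded degree,
$$
\|[X,O]\|\lesssim\sqrt N\,\|O\|.\tag{15}
$$
Let $\mathcal E_a$ be the automorphism $\gamma_a\to-\gamma_a$. Put $\partial_aO=\gamma_a(O-\mathcal E_aO)/2$, and let $\mathcal N=\sum_a(1-\mathcal E_a)/2$ be the degree operator. For polynomials with matrix coefficients,
$$
2\sum_a(\partial_aO)^\dagger\partial_aO=(\mathcal NO)^\dagger O+O^\dagger\mathcal NO-\mathcal N(O^\dagger O).
$$
For $z\in[-1,1]$, the map $z^{\mathcal N}$ is an average of automorphisms. Markov's inequality for polynomials then gives $\|\mathcal NO\|\le m^2\|O\|$ in degree at most $m$. Hence the column $(\partial_aO)_a$ has norm $\lesssim\|O\|$. By iteration, the same holds for columns of higher derivatives.

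Moving $X$ through $O$, using $O\gamma_a=\pm(\gamma_aO-2\partial_aO)$, writes $[X,O]$ as a fixed linear combination of the sums
$$
\sum_{a_1,\dots,a_r}(\partial_{a_1}\cdots\partial_{a_r}X)(\partial_{a_1}\cdots\partial_{a_r}O),\qquad1\le r\le4 .
$$
The derivatives of $X$ are Hermitian or anti-Hermitian. They form a row of norm $O(\sqrt N)$, by (14) and the column bound applied to $(T_a)_a$. This proves (15).

### C.2 A moment inequality for product states

*Let $\tau_a$ be Hermitian matrices with $\|\sum_a\tau_a^2\|\le1$, and let $X=\sum_a\tau_a\otimes\gamma_a$. In every pure product state, $\langle X^p\rangle\le C_p$ for even $p$, with $C_p$ independent of all dimensions.*

It suffices to take $p\equiv2\pmod4$. Let $B_p<\infty$ be the supremum of $\langle X^p\rangle$ at fixed $N$.

First consider $k\le p$ families of rectangular matrices $\tau^{(i)}_a$ whose rows $(\tau_a^{(i)})_a$ and columns are contractions. Place them on the superdiagonal of a block matrix and add the adjoint. This gives a Hermitian family with $\|\sum\tau_a^2\|\le4$. Cauchy–Schwarz and Jensen's inequality then give, for unit vectors,
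$$
\Big|\sum_{a}\langle\phi|\gamma_{a_1}\cdots\gamma_{a_k}|\phi\rangle\,\langle u|\tau^{(1)}_{a_1}\cdots\tau^{(k)}_{a_k}|v\rangle\Big|\le2^kB_p^{k/p}.\tag{16}
$$

Replacing $\phi$ by $T\phi$ reverses the order of the $\gamma$'s. Restoring the order produces the sign $(-1)^{p(p-1)/2}=-1$, plus terms with at least one Kronecker delta. The sum of the two nonnegative numbers $\langle X^p\rangle_{v\otimes\phi}$ and $\langle X^p\rangle_{v\otimes T\phi}$ thus consists only of terms with deltas.

Give each contracted index its own auxiliary space. Its two $\tau$'s become a row and a column contraction, which we absorb into the neighboring factors. Each term is then bounded by (16) with $k\le p-2$. Hence $B_p\lesssim\sum_{k\le p-2}B_p^{k/p}$, which bounds $B_p$. ∎

### C.3 Proof of Proposition 4(1)

Assume (5). By the symmetry of $f$, we may take $0<\theta\le\pi/4$. Put $\delta=\sqrt N/\theta$. We may assume $\delta\le N$, since otherwise (A) is trivial. Let $\Psi=\psi\otimes\psi$ and $\Psi'=R_\theta^\dagger\Psi$. The rotated Majoranas are
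$$
u=R_\theta^\dagger\gamma R_\theta=\gamma\cos\theta+\gamma'\sin\theta,\qquad v=R_\theta^\dagger\gamma'R_\theta=\gamma'\cos\theta-\gamma\sin\theta .
$$

For linear combinations $\ell_i$ of $\gamma$ and $\gamma'$, define $[\ell_1\ell_2\ell_3\ell_4]=\sum J_{abcd}\,\ell_{1a}\ell_{2b}\ell_{3c}\ell_{4d}$. This is symmetric in the $\ell_i$, so identities between commuting quartic polynomials carry over. For unit combinations it has norm $O(N)$ and obeys (15).

The mixed terms are small on product states. For every fixed $b$,
$$
\|[\gamma^3\gamma']^b\Psi\|,\quad\|[\gamma^2\gamma'^2]^b\Psi\|,\quad\|[\gamma\gamma'^3]^b\Psi\|\ \lesssim\ N^{b/2}.\tag{17}
$$
The first and third bounds follow from C.2 and (14), after absorbing the parity operator of one replica into $\tau_a$. For the second, the $2b$-th moment pairs two correlation tensors of order $4b$ through $J^{\otimes2b}$. By (3) it is $\lesssim\|J\|_{2|2}^{2b}N^{2b}\lesssim N^b$. The bounds (17) also hold with $u,v,\Psi'$ in place of $\gamma,\gamma',\Psi$.

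The key identity expresses $H_4=[\gamma^4]$ through mixed terms alone:
$$
[\gamma^4]=[\gamma^2\gamma'^2]+2[u^2v^2]-\tan\theta\,[uv^3]+\big(2\cot2\theta\,[\gamma^3\gamma']-\cot\theta\,[u^3v]\big).
$$
It follows by expanding $\gamma^2uv$ in the two bases. Together with $H-H_4$, this writes $H$ as a sum of five operators $K$ of norm $O(N)$. For the last bracket the norm bound follows by subtraction. Each has the form $K=X+Y$ with $X,Y$ Hermitian and
$$
\|X^b\Psi\|\lesssim\delta^b,\qquad\|Y^b\Psi'\|\lesssim\delta^b,\qquad\|[X,O]\|+\|[Y,O]\|\lesssim\delta\|O\| .
$$

For even polynomials $O_i$ of bounded degree, we claim
$$
|\langle Y^a\Psi'|O_0KO_1\cdots KO_j|X^b\Psi\rangle|\lesssim\delta^{a+b}(N\delta)^{j/2}\prod_i\|O_i\|.\tag{18}
$$
For $j=0$ this is Cauchy–Schwarz. Otherwise split one $K$ as $X+Y$, and move $X$ to the right end and $Y$ to the left end. Reaching the end, or leaving a commutator with some $O_i$, removes one $K$ at a cost $\delta\le\sqrt{N\delta}$. A commutator with another $K$ removes two at a cost $N\delta$. Induction on $j$ proves (18).

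Finally, $E^{5j}f(\theta)=\langle\Psi'|H^{5j}|\Psi\rangle$. In every word of the expansion, one of the five operators occurs at least $j$ times. By (18), $|E|^{5j}f(\theta)\lesssim N^{4j}(N\delta)^{j/2}$. For $|E|\ge\epsilon N$ this gives $f(\theta)\lesssim(\theta\sqrt N)^{-j/2}$ for every $j$, which is (A). ∎

## Appendix D: Low-energy eigenstates

### D.1 Proof of Proposition 4(2)

By (3) and convexity, every state in $\mathcal H$ obeys $\sum_\nu\langle A_\nu\rangle^2\lesssim1/N$. For any fixed Hermitian $V$, the extreme eigenvalues of $H-V$ are therefore $O(N^{-1/2})$-Lipschitz in the $g_\nu$. Their deviations exceed $t$ with probability at most $2e^{-cNt^2}$. This is the commutation-index argument of Ref. [20].

We also use the bound $\mathbb E\|\sum g_\nu M_\nu\|\le(2\log(2d)\sum\|M_\nu\|^2)^{1/2}$ for Hermitian $d\times d$ matrices [21]. It gives $\mathbb E\|H\|\lesssim N$.

Let $\rho$ be the Gibbs state of $H-V$ in $\mathcal H$ at inverse temperature $\beta$. For Hermitian $O$ put
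$$
\Gamma_O(u)=\operatorname{tr}(\rho^{1-u}O\rho^uO),\qquad(O,O)=\int_0^1\Gamma_O(u)\,du .
$$
The function $\Gamma_O$ is log-convex and symmetric about $1/2$. Gaussian integration by parts gives
$$
-\mathbb E\langle H\rangle=\beta\sum_\nu\mathbb E\big[(A_\nu,A_\nu)-\langle A_\nu\rangle^2\big].\tag{19}
$$

Take $V=0$. The tangent at $u=0$ gives $(O,O)\ge\langle O^2\rangle-\frac\beta4\langle[O,[H,O]]\rangle$. On $\mathcal H$,
$$
\sum_\nu A_\nu^2=N^{-3}\binom{N/2}2\binom{N/2+2}2\ge cN .
$$
Each $A_{\nu'}$ fails to commute with only $O(N^3)$ of the $A_\nu$. So $\sum_\nu[A_\nu,[H,A_\nu]]$ is a Gaussian series with $O(N^4)$ coefficients of norm $O(N^{-3/2})$, and its expected norm is $O(N)$. For a small fixed $\beta$, Eq. (19) gives $\mathbb EE_0\le\mathbb E\langle H\rangle\le-cN$. Concentration completes the proof. ∎

### D.2 Absence of bilinear order

Let $B$ be one of the bilinears $\sum h_{ij}c_i^\dagger c_j$ with $h$ traceless, $\sum h_{ij}c_i^\dagger c_j^\dagger$, or $\sum h_{ij}c_ic_j$, where $\|h\|_{\rm op}\le1$. Put $V=B^\dagger B/N$, and let $\rho$ be the Gibbs state of $H-sV$ with $s\ge0$ and $2\le\beta\le N$. The operators $\tau_j=[c_j,V]$ have norm $O(1)$.

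Let $X$ run over the $N^2$ Hermitian generators $c_i^\dagger c_i$, $(c_i^\dagger c_j+\mathrm{h.c.})/\sqrt2$ and $(ic_i^\dagger c_j+\mathrm{h.c.})/\sqrt2$, and put $O_X=i[X,V]$. The averaged free energy does not change when $V$ is rotated. Differentiating twice gives the Ward inequality
$$
\mathbb E\Big\langle\sum_X[X,[X,V]]\Big\rangle\le\beta s\sum_X\mathbb E(O_X,O_X).\tag{20}
$$
The Casimir operator $\sum_X[X,[X,\cdot]]$ multiplies $B$ by $2N$ or $2N-2$, and $\|[X,B]\|\lesssim1$. By the Leibniz rule, the left side of (20) is at least $(4N-4)\,\mathbb E\langle V\rangle-CN$.

To bound the right side, define
$$
w(O)=\operatorname{tr}(\rho^{1/2}O\rho^{1/2}O^\dagger),\qquad\mathcal S(O)=N^{-1}\sum_ic_iOc_i^\dagger .
$$
Since $[c_i^\dagger c_j,V]=c_i^\dagger\tau_j-\tau_i^\dagger c_j$,
$$
\sum_Xw(O_X)\le4\operatorname{tr}\Big[\sum_ic_i\rho^{1/2}c_i^\dagger\sum_j\tau_j\rho^{1/2}\tau_j^\dagger\Big]\lesssim N^2\|\mathcal S\rho^{1/2}\|_2 .
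$$
By Cauchy–Schwarz, and separating the terms with repeated indices,
$$
\|\mathcal S\rho^{1/2}\|_2^4\le\|\mathcal S^\dagger\mathcal S\rho^{1/2}\|_2^2=\frac1{N^4}\sum_{ijkl}w(c_i^\dagger c_jc_k^\dagger c_l)\lesssim\frac1N\sum_\nu w(A_\nu)+\frac1N .
$$
Since $w(A_\nu)\le(A_\nu,A_\nu)$, Eq. (19) shows that the expectation of this quantity is $O(1/\beta)$.

Thus the log-convex function $N^{-2}\sum_X\mathbb E\,\Gamma_{O_X}(u)$ is $O(1)$ at $u=0$ and $O(\beta^{-1/4})$ at $u=1/2$. Its integral is therefore $O(1/\log\beta)$. Eq. (20) gives
$$
\mathbb E\langle V\rangle\lesssim\frac{N\beta s}{\log\beta}+1 .
$$

Let $e(s)$ be the largest eigenvalue of $sV-H$ on $\mathcal H$. Integrating in $s$, and bounding the entropy by $\log d$, we obtain
$$
\mathbb E[e(s)-e(0)]\lesssim\frac{N\beta s^2}{\log\beta}+\frac N\beta+s .
$$
By the concentration bound of D.1, with probability $1-e^{-N^2}$ the deviations of $e(s)$ and $e(0)$ are $O(\sqrt N)$ simultaneously on a $\frac12$-net of $e^{O(N^2)}$ matrices $h$.

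An eigenstate with $E-E_0\le\epsilon_NN$ satisfies $s\langle\psi|V|\psi\rangle\le e(s)-e(0)+\epsilon_NN$. Choose $\beta=\min(N^{1/4},1/\epsilon_N)$ and $s=\sqrt{\log\beta}/\beta$. Then $\|B\psi\|\lesssim\delta N$ on the net, with $\delta=(\log\beta)^{-1/4}\to0$. Since $\|B\psi\|$ is a seminorm in $h$, the bound extends to the whole unit ball.

Every Majorana bilinear is a sum of the three types of $B$ and a multiple of $\sum_jn_j-N/2$, which annihilates $\psi$. So $\|O[h]\psi\|\lesssim\delta N\|h\|_{\rm op}$ for all real antisymmetric $h$.

If the Euclidean norm of $h$ is 1, split $h$ at the singular value $(\delta N)^{-1/2}$. The upper part has trace norm at most $\sqrt{\delta N}$, and the preceding bound applies to the lower part. Hence
$$
\|O[h]\psi\|\lesssim\sqrt{\delta N}\,\|h\|.\tag{21}
$$

### D.3 Proof of Proposition 4(3)

Eq. (21) gives $w_2=o(N)$. For even $k\ge4$, let $c$ be the antisymmetric tensor whose ordered entries are the $x_A$ with $|A|=k$. Then $\|c\|^2=k!\,w_k=|\langle O[c]\rangle|$.

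Let $h$ and $c'$ be unit antisymmetric tensors of orders $2$ and $k-2$. Up to a phase, the pairing of $c$ with $h\otimes c'$ is $\langle O[h\otimes c']\rangle$. This differs from $\langle O[h]O[c']\rangle$ by contraction terms, which are $O(N^{(k-2)/4})$ by (13). Thus (21) and (13) give $\|c\|_{2|k-2}=o(N^{k/4})$. Inserting this and (3) into (14) yields $w_k^2=o(N^k)$.

So every nonconstant term of $W(t/\sqrt N)$ tends to zero. The $k$-th term is at most $2^{-k}W(2t/\sqrt N)\le2^{-k}e^{4t^2}$. Dominated convergence gives (B). ∎
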